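\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\caL}{\mathcal L}
\newcommand{\Uq}{{\mathcal U}_q(\mathfrak{su}(1,1))}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Self-duality of the asymmetric inclusion process\\
by removal and addition of one particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Carinci, Giardin\`a, Redig
and Sasamoto \cite{CGRS} that the Asymmetric Inclusion Process ASIP$(q,k)$ is
self-dual. The argument takes place on a single bond and uses three facts:
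(a) the generator factorizes, in both orders, into the removal and the addition
of a particle; (b) the duality function is an eigenfunction of the removal
operator; (c) detailed balance. All real $k>0$ are covered. No quantum algebra
or $q$-series is needed, only the addition rule for $q$-numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

Self-duality expresses moments of a system with many particles through the
motion of a few. For driven systems the classical example is the asymmetric
exclusion process (ASEP), whose self-duality was found by Sch\"utz
\cite{Schutz}. Carinci, Giardin\`a, Redig and Sasamoto constructed two more
families of examples: the ASEP$(q,j)$, with up to $2j$ particles per site
\cite{CGRS0}, and the ASIP$(q,k)$, in which particles attract each other and
occupation numbers are unbounded \cite{CGRS}.

The self-duality of ASIP$(q,k)$, Theorem 5.1 of \cite{CGRS}, is the central
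result of that paper. It is an identity between explicit finite matrices, but
its proof goes through the quantum algebra $\Uq$. Our purpose is to deduce it
from the jump rates, with almost no computation.

\subsection{Earlier approaches to self-duality}

The proof in \cite[Section 7]{CGRS} builds a Hamiltonian from the coproduct of
the Casimir element and shows that it is self-adjoint and commutes with the
iterated coproducts of the generators. The $q$-exponential of one of these
symmetries is computed by means of a pseudo-factorization formula from
\cite{CGRS0}. A ground state transformation then turns the Hamiltonian into the
Markov generator, and the $q$-exponential into the duality function.

Later, Carinci, Franceschini and Groenevelt \cite{CFG} used dualities of this
triangular type as the input for constructing orthogonal ones. Wagenaar
\cite{W} recovered triangular dualities, with site-dependent $k$, as limits of
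dualities for a dynamic version of the process. That route uses $\Uq$ together
with Al-Salam--Chihara polynomials. Proofs without quantum algebras exist for
other asymmetric models, such as ASEP and $q$-TASEP \cite{BCS} and the
stochastic six vertex model \cite{Lin}; see also the stochastic fusion of
exclusion processes in \cite{Kuan}. We are not aware of such a proof for
ASIP$(q,k)$.

Two known ideas enter our argument. The first is that of down and up operators
whose products in the two orders differ by a constant on each level. It goes
back to Stanley \cite{Stanley}; see Fulman \cite{Fulman} for its use with
Markov chains, and F\'eray and Rivera-Lopez \cite{FR} for the resulting
intertwinings. The second is that reversibility and commutation with particle
removal lead to self-duality. This was shown, for uniform removal, by Carinci,
Giardin\`a and Redig \cite{CGR}, building on \cite{GKRV}. Our two operators
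are themselves concrete forms of the two-site ladder operators of \cite{CGRS}
(Remark \ref{rem:algebra}).

\subsection{Informal description of the proof}

As a function of the variables of one bond, the duality function is a conserved
factor times a kernel $K(x,y)$. Here $x$ and $y$ are configurations on two
sites, with $|x|$ and $|y|$ particles. Let $G$ be the generator of the bond. We
must show that $\Delta=GK-KG^T$ vanishes.

\begin{itemize}
\item[(a)] {\it Factorization.} A jump is a removal $R$ followed by an addition
$A$, and also an addition followed by a removal. Thus $G$ agrees with both $RA$
and $AR$ up to constants, and $GR=RG$ follows from $(RA)R=R(AR)$.
\item[(b)] {\it Eigenfunction property.} Each column $K(\cdot,y)$ is an
eigenfunction of $R$, in the sense that $R$ multiplies it by the conserved
quantity $[\,|x|-|y|\,]_q$. By (a), the same holds for $\Delta$.
\item[(c)] {\it Induction.} If $|x|\neq|y|$, then (b) expresses $\Delta(x,y)$
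through configurations with fewer particles. If $|x|=|y|$, then $\Delta(x,y)=0$
is detailed balance.
\end{itemize}

Step (a) takes the place of the Hamiltonian, its symmetries and the ground
state transformation. Steps (b) and (c) take the place of the $q$-exponential
and its factorization. The algebraic method also serves to discover the process
and its duality function, which we take as given.

\subsection{Organization of the paper}

Section \ref{sec:model} fixes the notation and recalls the process. Section
\ref{sec:dual} states the theorem. Section \ref{sec:proof} contains the whole
proof, which uses no result from the papers cited above.

\section{The Asymmetric Inclusion Process ASIP$(q,k)$}\label{sec:model}

\subsection{Basic notation}

Fix $q\in(0,1)$, a real number $k>0$ and an integer $L\ge2$. Put
$\N=\{0,1,\dots\}$, $\Lambda_L=\{1,\dots,L\}$ and $\Omega_L=\N^{\Lambda_L}$.
For $\eta\in\Omega_L$ let $|\eta|=\sum_j\eta_j$ and
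$N_i(\eta)=\sum_{j\ge i}\eta_j$, and let $\eta^{i,j}$ be the result of moving a
particle from $i$ to $j$. Terms that refer to a negative occupation number will
always have coefficient zero, and are omitted.

For real $u$ we write $[u]=[u]_q=(q^u-q^{-u})/(q-q^{-1})$. This number vanishes
only for $u=0$, and it obeys the addition rule
\begin{equation}\label{add}
q^{-v}[u]+q^{u}[v]=[u+v].
\end{equation}
For $m\in\N$ we set
\[
\binom{u}{m}_q=\frac{[u][u-1]\cdots[u-m+1]}{[m][m-1]\cdots[1]},
\qquad
(u;q^2)_m=\prod_{j=0}^{m-1}(1-uq^{2j}).
\]

\subsection{The ASIP$(q,k)$ process}

\begin{definition}[ASIP$(q,k)$, \cite{CGRS}]
On $\Lambda_L$, with closed boundary conditions, the process has generator
$\caL=\sum_{i=1}^{L-1}\caL_{i,i+1}$, where
\begin{align}
(\caL_{i,i+1}f)(\eta)
&=q^{\eta_i-\eta_{i+1}+(2k-1)}[\eta_i][2k+\eta_{i+1}]
\,\big(f(\eta^{i,i+1})-f(\eta)\big)\nonumber\\
&\quad+q^{\eta_i-\eta_{i+1}-(2k-1)}[2k+\eta_i][\eta_{i+1}]
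\,\big(f(\eta^{i+1,i})-f(\eta)\big).\label{gen}
\end{align}
\end{definition}

The dynamics preserves each of the finite sets $\{\eta:|\eta|=N\}$, so all
expectations below are finite sums.

\section{The duality relation}\label{sec:dual}

\begin{definition}[Self-duality]
The process is self-dual with self-duality function
$D:\Omega_L\times\Omega_L\to\R$ if
\begin{equation}\label{duality}
\E_\eta\, D(\eta(t),\xi)=\E_\xi\, D(\eta,\xi(t))
\qquad\text{for all }\eta,\xi\in\Omega_L,\ t\ge0,
\end{equation}
where $\eta(t)$ and $\xi(t)$ are copies of the process started from $\eta$ and
$\xi$.
\end{definition}

\begin{theorem}[Self-duality of ASIP$(q,k)$, {\cite[Theorem 5.1]{CGRS}}]
\label{main}
Each of the following is a self-duality function for the ASIP$(q,k)$ on
$\Lambda_L$ with closed boundary conditions:
\begin{align}
D(\eta,\xi)&=\prod_{i=1}^L
\frac{\binom{\eta_i}{\xi_i}_q}{\binom{\xi_i+2k-1}{\xi_i}_q}\;
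q^{(\eta_i-\xi_i)\left(2\sum_{j<i}\xi_j+\xi_i\right)-4ki\xi_i}\;
\mathbf 1_{\xi_i\le\eta_i},\label{D}\\
D'(\eta,\xi)&=\prod_{i=1}^L
\frac{(q^{2(\eta_i-\xi_i+1)};q^2)_{\xi_i}}{(q^{4k};q^2)_{\xi_i}}\;
q^{(\xi_i-4ki+2N_{i+1}(\eta))\xi_i}\;
\mathbf 1_{\xi_i\le\eta_i}.\label{D2}
\end{align}
\end{theorem}

\begin{remark}
The two forms are equivalent in the sense that they differ by a conserved
factor. We shall see that
\begin{equation}\label{DD}
D(\eta,\xi)=q^{(2k-1)|\xi|-|\xi|^2}\,D'(\eta,\xi).
\end{equation}
\end{remark}

\begin{remark}
The proof gives the duality for each bond separately:
\begin{equation}\label{bond}
\big(\caL_{i,i+1}D(\cdot,\xi)\big)(\eta)
=\big(\caL_{i,i+1}D(\eta,\cdot)\big)(\xi).
\end{equation}
This relation passes to $e^{t\caL_{i,i+1}}$ and to its limit as $t\to\infty$.
Hence it also yields the self-duality of the thermalized process in
\cite[Theorem 5.3(a)]{CGRS}.
\end{remark}

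\section{Factorization of the generator and proof of the self-duality}
\label{sec:proof}

Put $\theta=2k$. We first work on two sites, with configurations $x=(a,b)$ and
$y=(m,n)$ in $\N^2$. Operators are identified with matrices through
$(Gf)(x)=\sum_yG(x,y)f(y)$. The generator $G$ of one bond has zero row sums,
and by \eqref{gen} its off-diagonal entries are
\begin{align*}
r(a,b)&=q^{a-b+\theta-1}[a][\theta+b] &&\text{for }(a,b)\to(a-1,b+1),\\
\ell(a,b)&=q^{a-b-\theta+1}[\theta+a][b] &&\text{for }(a,b)\to(a+1,b-1).
\end{align*}

\subsection{Removal and addition of a particle}

\begin{definition}[Removal and addition operators]
For $f:\N^2\to\R$ let
\begin{align*}
(Rf)(a,b)&=q^{-b}[a]\,f(a-1,b)+q^{a}[b]\,f(a,b-1),\\
(Af)(a,b)&=q^{-(\theta+b)}[\theta+a]\,f(a+1,b)+q^{\theta+a}[\theta+b]\,f(a,b+1).
\end{align*}
\end{definition}

\begin{lemma}[Removal commutes with the dynamics]\label{lem:comm}
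We have $GR=RG$.
\end{lemma}

\begin{proof}
In each of the products $RA$ and $AR$, the only off-diagonal moves are the two
jumps of $G$, and each jump arises in exactly one way. The weights, with $RA$
on the left and $AR$ on the right, are
\begin{align*}
q^{-b}[a]\cdot q^{\theta+a-1}[\theta+b]
&=r(a,b)=q^{\theta+a}[\theta+b]\cdot q^{-(b+1)}[a],\\
q^{a}[b]\cdot q^{-(\theta+b-1)}[\theta+a]
&=\ell(a,b)=q^{-(\theta+b)}[\theta+a]\cdot q^{a+1}[b].
\end{align*}
So $RA$, $AR$ and $G$ agree off the diagonal, and their diagonals are
determined by their row sums. By \eqref{add}, row $x$ sums to $[\,|x|\,]$ in $R$
and to $[\,|x|+2\theta]$ in $A$. With $\lambda_N=[N][N-1+2\theta]$, it
therefore sums to $\lambda_{|x|}$ in $RA$ and to $\lambda_{|x|+1}$ in $AR$.
Hence
\begin{equation}\label{fact}
(Gf)(x)=(RAf)(x)-\lambda_{|x|}f(x)=(ARf)(x)-\lambda_{|x|+1}f(x).
\end{equation}
Use the first formula in $GR$ and the second in $RG$. Since $R$ evaluates its
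argument at configurations with $|x|-1$ particles, we get
\[
(GRf)(x)=(RARf)(x)-\lambda_{|x|}(Rf)(x)=(RGf)(x).\qedhere
\]
\end{proof}

\subsection{Self-duality on two sites}

For $a,m\in\N$, the ratio of $q$-binomial coefficients that occurs in \eqref{D}
is
\[
d(a,m)=\frac{[a][a-1]\cdots[a-m+1]}{[\theta][\theta+1]\cdots[\theta+m-1]}.
\]
It vanishes for $m>a$, so it also accounts for the indicator. Define
\begin{equation}\label{K}
K(x,y)=d(a,m)\,d(b,n)\,q^{m(\theta+b)-n(\theta+a)}.
\end{equation}

\begin{proposition}[Two-site self-duality]\label{prop:two}
The matrix $\Delta=GK-KG^T$ is zero.
\end{proposition}

\begin{proof}
Suppose first that $|x|=|y|$. Between configurations of equal size $K$ is
diagonal, so
\[
\Delta(x,y)=G(x,y)K(y,y)-G(y,x)K(x,x).
\]
This is trivially zero unless $x$ and $y$ differ by one jump. By antisymmetry we
may then take $x=(a+1,b)$ and $y=(a,b+1)$. With $z=(a,b)$, \eqref{K} gives
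\[
K(y,y)=q^{-\theta}\frac{[b+1]}{[\theta+b]}\,K(z,z),\qquad
K(x,x)=q^{\theta}\frac{[a+1]}{[\theta+a]}\,K(z,z).
\]
Thus $r(a+1,b)K(y,y)$ and $\ell(a,b+1)K(x,x)$ are both equal to
$q^{a-b}[a+1][b+1]K(z,z)$, and $\Delta(x,y)=0$.

Now let $x=(a,b)$ and $y=(m,n)$ be arbitrary. The definition of $d$ gives
$[a]\,d(a-1,m)=[a-m]\,d(a,m)$, both sides being zero if $a=0$. Together with
\eqref{add}, this yields
\begin{equation}\label{eigen}
(RK)(x,y)=\big(q^{-(b-n)}[a-m]+q^{a-m}[b-n]\big)K(x,y)
=\big[\,|x|-|y|\,\big]\,K(x,y).
\end{equation}
By Lemma \ref{lem:comm} we have $R\Delta=G(RK)-(RK)G^T$. Since $G$ conserves
the number of particles, \eqref{eigen} implies
\begin{equation}\label{rec}
(R\Delta)(x,y)=\big[\,|x|-|y|\,\big]\,\Delta(x,y).
\end{equation}
Fix $y$ and use induction on $|x|$. The left side of \eqref{rec} is a linear
combination of values $\Delta(x',y)$ with $|x'|=|x|-1$, and is an empty sum if
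$|x|=0$. It therefore vanishes. This gives $\Delta(x,y)=0$ when $|x|\ne|y|$,
and the case $|x|=|y|$ was settled above.
\end{proof}

\subsection{Self-duality of ASIP$(q,k)$}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a bond $(i,i+1)$ and write
\[
x=(a,b)=(\eta_i,\eta_{i+1}),\qquad y=(m,n)=(\xi_i,\xi_{i+1}),\qquad
s=\sum_{j<i}\xi_j.
\]
A jump of $\eta$ or $\xi$ across this bond does not change $|x|$, $|y|$, $s$,
or the factors of \eqref{D} at the other sites. The exponents of $q$ in the
factors at $i$ and $i+1$ add up to
\begin{multline*}
(a-m)(2s+m)+(b-n)(2s+2m+n)-2\theta im-2\theta(i+1)n\\
=(|x|-|y|)(2s+|y|)-\theta(2i+1)|y|+m(\theta+b)-n(\theta+a).
\end{multline*}
Hence $D(\eta,\xi)$ is $K(x,y)$ times a factor that such jumps do not change,
and \eqref{bond} follows from Proposition \ref{prop:two}. Summing over $i$ gives
$\caL D=D\caL^T$. For fixed $|\eta|$ and $|\xi|$ these matrices are finite, so
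$e^{t\caL}D=D(e^{t\caL})^T$. This is \eqref{duality} for $D$.

To pass to $D'$, insert $[u]=q^{-u}(1-q^{2u})/(q^{-1}-q)$ in the definition of
$d$:
\[
d(a,m)\,q^{(a-m)m}
=q^{(2k-1)m}\,\frac{(q^{2(a-m+1)};q^2)_m}{(q^{4k};q^2)_m}.
\]
Moreover
\[
2\sum_{j<i}(\eta_i-\xi_i)\xi_j
=\sum_j\big(\xi_j+2N_{j+1}(\eta)\big)\xi_j-|\xi|^2,
\]
where the first sum runs over all pairs $j<i$. These two identities give
\eqref{DD}. As $|\xi|$ is conserved, \eqref{duality} holds for $D'$ too.
\end{proof}

\begin{remark}[Relation with $\Uq$]\label{rem:algebra}
Up to factors depending only on the number of particles, $R$ and $A$ are the
coproducts of the raising and lowering generators in \cite[Section 7]{CGRS},
conjugated by the ground state. The two formulas in \eqref{fact} then correspond
to the two orderings of the Casimir element. The advantage of the form used here
is that the row sums of $R$ and $A$ depend only on the number of particles. For
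this reason the diagonal entries, which carry the commutation relation of the
algebra, never have to be computed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCS} A. Borodin, I. Corwin, T. Sasamoto,
From duality to determinants for $q$-TASEP and ASEP,
{\em Ann. Probab.} 42 (2014); arXiv:1207.5035.

\bibitem{CFG} G. Carinci, C. Franceschini, W. Groenevelt,
$q$-Orthogonal dualities for asymmetric particle systems,
{\em Electron. J. Probab.} 26 (2021), no. 108; arXiv:2003.07837.

\bibitem{CGR} G. Carinci, C. Giardin\`a, F. Redig,
Consistent particle systems and duality, arXiv:1907.10583.

\bibitem{CGRS0} G. Carinci, C. Giardin\`a, F. Redig, T. Sasamoto,
A generalized asymmetric exclusion process with $U_q(\mathfrak{sl}_2)$
stochastic duality, {\em Probab. Theory Relat. Fields} 166 (2016);
arXiv:1407.3367.

\bibitem{CGRS} G. Carinci, C. Giardin\`a, F. Redig, T. Sasamoto,
Asymmetric stochastic transport models with $\Uq$ symmetry,
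arXiv:1507.01478.

\bibitem{FR} V. F\'eray, K. Rivera-Lopez,
Up-down chains and scaling limits: application to permuton- and graphon-valued
diffusions, arXiv:2512.20338.

\bibitem{Fulman} J. Fulman,
Commutation relations and Markov chains, arXiv:0712.1375.

\bibitem{GKRV} C. Giardin\`a, J. Kurchan, F. Redig, K. Vafayi,
Duality and hidden symmetries in interacting particle systems,
{\em J. Stat. Phys.} 135 (2009); arXiv:0810.1202.

\bibitem{Kuan} J. Kuan,
Stochastic fusion of interacting particle systems and duality functions,
arXiv:1908.02359.

\bibitem{Lin} Y. Lin,
Markov duality for stochastic six vertex model, arXiv:1901.00764.

\bibitem{Schutz} G. M. Sch\"utz,
Duality relations for asymmetric exclusion processes,
{\em J. Stat. Phys.} 86 (1997), 1265--1287.

\bibitem{Stanley} R. P. Stanley,
Differential posets, {\em J. Amer. Math. Soc.} 1 (1988), 919--961.

\bibitem{W} C. Wagenaar,
Dynamic generalizations of the Asymmetric Inclusion Process, Asymmetric
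Brownian Energy Process and their dualities, arXiv:2502.12709.

\end{thebibliography}

\end{document}
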